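\documentclass{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{mathtools,amssymb,shuffle}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\Sig}[1]{\mathrm{Sig}(#1)}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title[Expected signatures via piecewise linear paths]{Expected signatures via piecewise linear paths: order barriers and a square-root law for cubature}
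\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how many linear pieces a random path needs in order to have the expected signature of time-augmented $d$-dimensional Brownian motion up to degree $m$. This is the number of ordinary differential equations that a cubature scheme on Wiener space solves per time step. Two pieces are known to suffice for $m\le5$ in every dimension. For paths that move forward in time, we show that no bound independent of $d$ exists once $m\ge6$, and that for every $m\ge10$ the minimal number is of exact order $\sqrt d$. In particular, every weak order is attained with positive weights, forward time steps and $O(\sqrt d)$ flows per step. At high degree, neither curved paths nor backward time steps restore independence of the dimension. The lower bounds come from concentration identities that every cubature formula inherits from Brownian motion. The upper bound combines a change of signature coordinates, Gaussian blocks with correlated increments, and a bounded change of measure.
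\end{abstract}

\maketitle

\section{Introduction}

The signature $\Sig{Y}$ of a path $Y$ collects its iterated integrals
\[
 S^w_t:=\langle w,\Sig{Y}_{0,t}\rangle=\int_{0<t_1<\dots<t_n<t}\dd Y^{i_1}_{t_1}\cdots\dd Y^{i_n}_{t_n},
 \qquad w=i_1\cdots i_n,
\]
and their expectations are the moments of a law on path space. We consider paths $Y=(A,X)$ on $[0,1]$ that start at the origin. The scalar component $A$ carries the letter $0$ and plays the role of time, and $X\in\R^d$ carries the noise letters $1,\dots,d$. For a standard Brownian motion $B$, the expected Stratonovich signature of $(t,B)$ is given by Fawcett's formula \cite{Fawcett,LV},
\begin{equation}\label{eq:fawcett}
 \bmu:=\E[\Sig{t,B}_{0,1}]=\exp\big(e_0+\tfrac12\Omega\big),
 \qquad \Omega:=\sum_{i=1}^d e_i\otimes e_i .
\end{equation}

In computations the noise is replaced by a piecewise linear path, which biases the expected signature. Hager and Pelizzari \cite{HP} quantify this bias for fractional Brownian motion. They avoid it by integrating correlators instead of sampling paths, and they organize the computation by counting time letters and noise letters separately. When paths are needed, for instance to drive a nonlinear equation, one can instead choose their law so that there is no bias up to a given degree. This is the method of Kusuoka \cite{Kusuoka} and of Lyons and Victoir \cite{LV}. Let $\|w\|$ be the length of $w$ with the letter $0$ counted twice.

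\begin{definition}\label{def:cubature}
A \emph{cubature law of degree $m$} is the law of a random continuous path $Y=(A,X)$ of bounded variation such that $S^w_1$ is integrable and
\[
 \E[S^w_1]=\langle w,\bmu\rangle\qquad\text{whenever }\|w\|\le m .
\]
It is \emph{forward} if $A$ is nondecreasing, and it is a \emph{cubature formula} if it has finite support.
\end{definition}

A formula of degree $2\gamma+1$ gives a scheme of weak order $\gamma$ for the equation $\dd Z=V_0(Z)\dd t+\sum_iV_i(Z)\circ\dd B^i$. A linear piece with increment $(\tau,v)$ costs one flow $\exp(\tau V_0+\sum_iv^iV_i)$, so the number of pieces is the number of autonomous differential equations to be solved in each step. Backward steps $\tau<0$ are undesirable when $V_0$ is dissipative. We therefore define
\[
 K(d,m):=\min\left\{K:\ \begin{array}{l}\text{there is a forward cubature formula of degree $m$ in dimension $d$}\\ \text{whose paths consist of at most $K$ linear pieces}\end{array}\right\}.
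\]

At degree five the situation is well understood. Besides the formula of \cite{LV}, there is the splitting scheme of Ninomiya and Victoir \cite{NV} with $d+2$ flows, and the scheme of Ninomiya and Ninomiya \cite{NN}, which shows that $K(d,5)\le2$ for every $d$. Higher degrees have proved much harder. There are constructions in low dimension \cite{GL}, schemes and formulae of degree seven that use Lie brackets \cite{Shinozaki,FHLL}, numerical constructions of high degree \cite{KCF}, splittings for commutative noise \cite{FRS}, and extrapolation methods with signed weights \cite{OTV}. Hayakawa and Tanaka \cite{HT} obtain formulae of every degree from sufficiently fine piecewise linear paths. For $m\ge6$ we know of no earlier lower bound on $K(d,m)$ that grows with $d$, and of no upper bound that is sublinear in $d$. Our main result gives both.

\begin{theorem}\label{thm:main}
For every $m\ge10$ there is a constant $C_m$ such that
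\[
 \tfrac1{18}\sqrt d\ \le\ K(d,m)\ \le\ C_m\sqrt d\qquad\text{for all }d\ge1 .
\]
For $6\le m\le9$ we have $c\,d^{1/4}\le K(d,m)\le C_m\sqrt d$ with an absolute constant $c>0$.
\end{theorem}

Thus forward formulae with a bounded number of pieces in all dimensions exist if and only if $m\le5$. From degree ten on, raising the degree changes only the constant. Unlike the order barrier of Sheng and Suzuki for deterministic splittings \cite{Sheng,Suzuki}, the obstruction is invisible in any fixed dimension.

The upper bound is attained by a small perturbation of a Gaussian law. Given a positive definite $L\times L$ matrix $\Gamma$, let $\Q_N$ be the law of $(t,X)$, where $X$ is linear on each cell of the uniform grid with $LN$ cells. Its $d$ coordinates are independent, and in each coordinate the $N$ consecutive groups of $L$ increments are independent with law $\mathcal N(0,\Gamma/N)$. We call a linear combination of the $S^w_1$ with $\|w\|\le m$ a \emph{signature polynomial of degree at most $m$}.

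\begin{theorem}\label{thm:construction}
For every $m$ there are $L$, $\Gamma$ and $C_m$, all independent of $d$, with the following property. For every $d\ge1$ and every $N\ge C_m\sqrt d$ there is an $O(d)$-invariant signature polynomial $p_*$ of degree at most $m$ such that
\[
 \Big(1+\frac{C_m\sqrt d}{N}\,\tanh p_*\Big)\,\Q_N
\]
is a cubature law of degree $m$.
\end{theorem}

The polynomial $p_*$ solves a convex problem whose number of unknowns is bounded independently of $d$. The law can be sampled by rejection from $\Q_N$ with acceptance probability at least $1/2$.

One might hope to avoid the lower bound by using curved paths, such as polynomial expansions of Brownian motion \cite{FLO}, or by allowing backward steps. Let $\rank X$ be the dimension of the linear span of $\{X_t:0\le t\le1\}$. It is at most the number of linear pieces of $X$, and at most the number of terms in any expansion $X_t=\sum_af_a(t)v_a$ with $v_a\in\R^d$.

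\begin{theorem}\label{thm:barriers}
Let $Y=(A,X)$ have a cubature law of degree $m$.
\begin{enumerate}
\item If the law is forward and $m\ge4k+4$ for an integer $k\ge1$, then $1+\E[\rank X]\ge c_k\,d^{k/(2k+1)}$.
\item If $m\ge12$, then $1+\E[\rank X]\ge c\,d^{1/5}$, with no assumption on $A$.
\end{enumerate}
Here $c_k>0$ depends only on $k$, and $c>0$ is an absolute constant.
\end{theorem}

The exponent in (1) tends to $1/2$ with the degree, so Theorem~\ref{thm:construction} is asymptotically optimal among curved forward paths as well. Section~\ref{sec:weak} translates these results into statements about weak approximation.

The lower bounds rest on one observation. In high dimension, certain averages of signature coordinates of Brownian motion are nearly deterministic. Their variances are finite combinations of expected signature coordinates, so a cubature law has the same variances. Most of its paths must then satisfy, up to a small error, identities that simple paths cannot satisfy. This use of a few moments to force structure is familiar from the theory of finitely forcible graph limits \cite{LS}.

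For the upper bound we pass to It\^o coordinates and keep track of the mixed degree of \cite{HP}. The dominant errors turn out to be those on words without time letters. We remove them with a Gaussian block, found by a cancellation over roots of unity that recalls splitting with complex times \cite{CCDV}, although our scheme is real. The remaining error is estimated in the manner of the low-degree likelihood ratio \cite{KWB} and is absorbed by a change of measure. Hypercontractivity, which enters this last step, was applied to cubature in \cite{HLO}.

We do not determine the exact exponent for $6\le m\le9$, or when backward steps are allowed. The block $\Gamma$ is obtained by a fixed point argument, so $C_m$ is not explicit. The number of paths in our formulae is the usual Tchakaloff bound.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{FV,Reutenauer} for background. Throughout, $c$ and $C$ denote positive constants that may depend on the degrees involved, but never on $d$.

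\subsection{Words and signature polynomials}

We split the alphabet as $\mathcal A=\mathcal A'\mathbin{\dot\cup}\mathcal A''=\{0\}\mathbin{\dot\cup}\{1,\dots,d\}$. The \emph{mixed degree} of a word is $(|w|_{\mathcal A'},|w|_{\mathcal A''})$, the numbers of its time and noise letters, so that $\|w\|=2|w|_{\mathcal A'}+|w|_{\mathcal A''}$. Dilations of the tensor algebra are given by $\delta_\lambda e_w=\lambda^{\|w\|}e_w$. We omit the symbol $\otimes$ in products, and we write $S^w=S^w_1$.

Let $\mathcal P_m$ be the space of signature polynomials of degree at most $m$. By the shuffle identity $S^uS^v=S^{u\shuffle v}$, degrees add under multiplication. Since $\int_0^1S^w_t\,\dd A_t=S^{w0}$, integration against $A$ raises the degree by two. Both rules also hold for the Stratonovich signature of $(t,B)$, and we write $p(B)$ for the value of $p\in\mathcal P_m$ on it. A cubature law of degree $m$ is then characterized by
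\begin{equation}\label{eq:transfer}
 \E[p(Y)]=\E[p(B)],\qquad p\in\mathcal P_m .
\end{equation}
If $m\ge4$, the choice $p=(A_1-1)^2$ shows that $A_1=1$ almost surely.

We use hypercontractivity in the following form \cite[Chapter~5]{Janson}. On the sum of the Wiener chaoses of order at most $m$ of any Gaussian space, the norms of $L^1$, $L^2$ and $L^4$ are equivalent, with constants depending only on $m$. This applies to $\mathcal P_m$ under Wiener measure and under $\Q_N$.

\subsection{It\^o coordinates}

Let $\Theta$ be the automorphism of the tensor algebra determined by
\[
 \Theta e_0=e_0-\tfrac12\Omega,\qquad \Theta e_i=e_i\quad(1\le i\le d).
\]
It commutes with dilations. We set $I^w:=\langle w,\Theta\,\Sig{Y}_{0,1}\rangle$. The $I^w$ with $\|w\|\le m$ span $\mathcal P_m$. For $Y=(t,B)$, the process $Z_t=\Theta\,\Sig{Y}_{0,t}$ solves the It\^o equation $\dd Z=Z(e_0\dd t+\sum_ie_i\dd B^i)$. Hence $I^w(B)$ is the iterated It\^o integral indexed by $w$.

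Let $\mathcal W^*_M$ be the set of words with $\|w\|\le M$ that end in a noise letter. For related results on bases of time-augmented signatures, see \cite{Andres,CFLLOT}. We need a version that is uniform in $d$.

\begin{lemma}\label{lem:basis}
For every $p\in\mathcal P_M$ there are coefficients $\ell_w$ such that
\[
 p=\E[p(B)]+\sum_{w\in\mathcal W^*_M}\ell_wI^w\quad\text{on all paths with }A_1=1,
 \qquad \sum_w\ell_w^2\le C\,\E[p(B)^2].
\]
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation of the tensor algebra with $\partial e_0=1$ and $\partial e_i=0$ for $i\ge1$. Then $\langle w,\partial g\rangle=\langle0\shuffle w,g\rangle$, so $\partial\,\Sig{Y}_{0,1}=A_1\Sig{Y}_{0,1}$. Checking on generators shows that $\partial$ commutes with $\Theta$. Therefore $I^{0\shuffle w}=I^w$ when $A_1=1$, and this includes the Brownian case.

If $v$ ends in a noise letter, then $0\shuffle v0^{k-1}$ is the sum of $k\,v0^k$ and of words with exactly $k-1$ final zeros. Also $I^{0^k}=1/k!$. Induction on the number of final zeros writes $p$ as a constant plus $\sum_{\mathcal W^*_M}\ell_wI^w$.

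For $w=0^{k_1}i_1\cdots0^{k_n}i_n$ with noise letters $i_1,\dots,i_n$, and with $t_0=0$, we have
\[
 I^w(B)=\int_{0<t_1<\dots<t_n<1}\ \prod_{l=1}^n\frac{(t_l-t_{l-1})^{k_l}}{k_l!}\ \dd B^{i_1}_{t_1}\cdots\dd B^{i_n}_{t_n}.
\]
These variables are centered, which identifies the constant. They are orthogonal for different sequences $i_1\cdots i_n$. For a fixed sequence, their Gram matrix is that of linearly independent monomials in $L^2$ of the simplex, and it depends only on $n$ and $M$. The smallest eigenvalue of these finitely many matrices gives the bound.
\end{proof}

\section{Order barriers}\label{sec:lower}

\subsection{Linear pieces}

Consider the two functionals
\[
 \rho_t:=|X_t|^2-d\,A_t,\qquad q_t:=\sum_{j,k=1}^dS^{jkjk}_t .
\]
For Brownian motion, $\E[\rho_t^2]=2dt^2$. If $j\ne k$, then $S^{jkjk}_t$ coincides with the It\^o integral. These terms are orthogonal and have variance $t^4/24$, while $S^{jjjj}_t=(B^j_t)^4/24$. Hence $\|q_t\|_{L^2}\le dt^2\big(1/\sqrt{24}+\sqrt{105}/24\big)$. By \eqref{eq:transfer}, a cubature law of degree $m$ satisfies
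\begin{equation}\label{eq:concentration}
 \E\int_0^1\rho_t^2\,\dd A_t=\frac{2d}3\quad\text{if }m\ge6,
 \qquad
 \E\int_0^1q_t^2\,\dd A_t\le\frac{d^2}{12}\quad\text{if }m\ge10 .
\end{equation}
Thus $\rho$ and $q$, which are sums of $d$ and $d^2$ terms, are only of size $\sqrt d$ and $d$. We show that they cannot both be so small along a long straight piece.

\begin{proposition}\label{prop:pieces}
Let $Y$ have a forward cubature law of degree $m$. Suppose that $Y$ consists of a random number $K$ of linear pieces, with time increments $\tau_1,\dots,\tau_K\ge0$.
\begin{enumerate}
\item If $m\ge10$, then $\E\sum_a\tau_a^3\le324/d$ and $\E[K]\ge\sqrt d/18$.
\item If $m\ge6$, then $\E\sum_a\tau_a^5\le C/d$ and $\E[K]\ge c\,d^{1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parametrize a piece with increment $(\tau,v)$ linearly by $u\in[0,1]$, and denote $u$-derivatives by dots. Then
\[
 \dot\rho=2\langle X,v\rangle-\tau d,\qquad
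 \ddot q=\sum_{j,k}S^{jk}_u\,v^jv^k=\tfrac12\langle X,v\rangle^2,
\]
where $S_u$ is the signature of the whole path up to the current point. Eliminating $\langle X,v\rangle$ gives
\begin{equation}\label{eq:key}
 (\dot\rho+\tau d)^2=8\,\ddot q .
\end{equation}

(1) The probability density $\psi(u)=30u^2(1-u)^2$ vanishes to second order at both endpoints. It satisfies $|\ddot\psi|\le60$ and $\int\dot\psi^2=120/7$. Jensen's inequality and integration by parts turn \eqref{eq:key} into
\[
 \Big(\tau d-\int_0^1\dot\psi\rho\,\dd u\Big)^2\le8\int_0^1\ddot\psi\,q\,\dd u\le480\int_0^1|q|\,\dd u .
\]
Hence $\tau^2d^2\le960\int_0^1|q|\,\dd u+35\int_0^1\rho^2\,\dd u$. We multiply by $\tau$ and sum over the pieces. Since $\dd A$ is a probability measure, the Cauchy--Schwarz inequality and \eqref{eq:concentration} give
\[
 d^2\,\E\sum_a\tau_a^3\le960\,\E\!\int|q|\,\dd A+35\,\E\!\int\rho^2\,\dd A
 \le\Big(\frac{960}{\sqrt{12}}+\frac{70}3\Big)d\le324\,d .
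\]
As $\sum_a\tau_a=1$, we have $\sum_a\tau_a^3\ge K^{-2}$, and Jensen's inequality concludes.

(2) On one piece, $\rho$ is a quadratic polynomial in $u$ with leading coefficient $|v|^2$. Let $r$ be its norm in $L^2(0,1)$. Then $|\rho(0)|+|\dot\rho(0)|+|v|^2\le Cr$. At $u=0$ we have $|X|^2\le d+|\rho(0)|$, and so
\[
 \tau d=2\langle X,v\rangle-\dot\rho(0)\le C\sqrt{(d+r)r}+Cr .
\]
If $r\le d$, this gives $r\ge c\,\tau^2d$. If $r>d$, the same bound holds because $\tau\le1$. Therefore $\int\rho^2\,\dd A\ge c\,d^2\sum_a\tau_a^5\ge c\,d^2K^{-4}$, and we conclude as before.
\end{proof}

\begin{remark}
The functional $\int\rho^2\,\dd A$ depends only on the partially symmetrized signature of \cite{HP}, in which the noise letters commute. The bound $d^{1/4}$ therefore holds already if only that part of $\bmu$ is matched. Part (1) uses only words of mixed degree at most $(3,8)$. Together with Theorem~\ref{thm:construction}, it gives the order $\sqrt d$ for every mixed truncation $(N_A,N_X)$ with $N_A\ge3$ and $N_X\ge8$.
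\end{remark}

\subsection{Curved paths}

The next argument compares the empirical covariance $\langle X_s,X_t\rangle/d$ with the Brownian one.

\begin{proof}[Proof of Theorem~\ref{thm:barriers}(1)]
Define signed measures on $[0,1]^2$ by
\[
 \mathcal E^j(\dd u,\dd v):=\dd X^j_u\,\dd X^j_v-\delta_u(\dd v)\,\dd A_u,
 \qquad \mathcal E:=\frac1d\sum_{j=1}^d\mathcal E^j ,
\]
where $\delta_u$ is here the Dirac mass. Set
\[
 H(s,t):=\int\mathbf 1_{\{u_1<s,\ v_1<u_2,\ \dots,\ v_{k-1}<u_k,\ v_k<t\}}\prod_{l=1}^k\mathcal E(\dd u_l,\dd v_l),
 \qquad p:=\iint H(s,t)^2\,\dd A_s\,\dd A_t .
\]

\emph{Step 1: $\E[p]\le Cd^{-k}$.} Expanding the $2k$ factors $\mathcal E$ gives $p=d^{-2k}\sum_{\mathbf j}p_{\mathbf j}$, with $\mathbf j\in\{1,\dots,d\}^{2k}$. Expand each $\mathcal E^j$ into its two terms, and split the domain of integration according to the total order of the variables. This writes $p_{\mathbf j}$ as a signed sum of at most $C$ coordinates $S^w$ with $\|w\|=4k+4$. In particular $|\E[p_{\mathbf j}(B)]|\le C$.

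Suppose that an index $j$ occurs exactly once in $\mathbf j$. By \eqref{eq:fawcett}, words $w_1,w_2,w_3$ that do not contain $j$ satisfy
\[
 \langle w_1\,j\,w_2\,j\,w_3,\bmu\rangle=\tfrac12\,\mathbf 1_{\{w_2=\emptyset\}}\,\langle w_1\,0\,w_3,\bmu\rangle .
\]
So in the term $\dd X^j_u\dd X^j_v$ only those total orders contribute in which $u$ and $v$ are adjacent. The domain imposes no direct comparison between $u$ and $v$, so these orders come in pairs. Each pair cancels the corresponding order in the term $-\delta_u(\dd v)\dd A_u$. Hence $\E[p_{\mathbf j}(B)]=0$. At most $Cd^k$ tuples have no such index, and \eqref{eq:transfer} gives the claim.

\emph{Step 2: $p\ge c\,(1+r)^{-2k-1}$, where $r=\rank X$.} The number $p$ is the squared Hilbert--Schmidt norm of the operator with kernel $H$ on $L^2(\dd A)$. We identify this space with $L^2(0,1)$ through $A$, and let $Jf(s)=\int_0^sf$.

The term of $H$ in which all $k$ factors equal $-\delta_u(\dd v)\dd A_u$ is the kernel of $(-1)^kJ(J^*)^k$. Group the other terms by the first factor that equals $d^{-1}\sum_j\dd X^j_u\dd X^j_v$. Each of the $k$ groups has the form $\langle f(s),g(t)\rangle$, where $f$ takes values in the span of $X$. It therefore has rank at most $r$.

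The operator $J_0=(J-J^*)/2$ is skew-adjoint with eigenvalues $\pm\mathrm i/((2n-1)\pi)$, $n\ge1$. It differs from $J$ and from $-J^*$ by operators of rank one. Consequently $H-J_0^{k+1}$ has rank at most $kr+k+1$. The best approximation of given rank is obtained by keeping the largest singular values, so
\[
 p\ge c\sum_{n>kr+k+1}n^{-2k-2}\ge c\,(1+r)^{-2k-1}.
\]
The two steps and Jensen's inequality prove the assertion.
\end{proof}

\subsection{Backward time steps}

If $A$ is not monotone, integrals of squares against $\dd A$ have no sign. We use instead an approximate commutation relation between the $d\times d$ matrices
\[
 U:=\tfrac1d\,(S^{ij})_{i,j},\qquad G:=\tfrac1d\,(S^{0ij})_{i,j}.
\]
Its defect is $D:=UG-GU-U^3$.

\begin{lemma}\label{lem:commutator}
Every cubature law of degree $12$ satisfies $\E\|D\|_{\HS}^2\le C/d$.
\end{lemma}

\begin{proof}
The entries of $D$ have degree six, so by \eqref{eq:transfer} it suffices to treat Brownian motion. For words $u,u',v,v'$ of bounded length we claim that
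\begin{equation}\label{eq:contraction}
 \Big\|\frac1d\sum_{\alpha=1}^dS^{u\alpha u'}S^{v\alpha v'}-S^{(u\shuffle v)0(u'\shuffle v')}\Big\|_{L^4}\le Cd^{-1/2}.
\end{equation}
Condition on the coordinates of $B$ that occur in these four words. The corresponding indices $\alpha$ contribute $O(1/d)$. For every other $\alpha$, the variable $S^{u\alpha u'}$ is the Wiener integral of $t\mapsto S^u_t\,\langle u',\Sig{Y}_{t,1}\rangle$ against $B^\alpha$. The summands are thus conditionally independent. By the It\^o isometry, their conditional mean is $S^{(u\shuffle v)0(u'\shuffle v')}$. This proves the bound in $L^2$, and hypercontractivity gives it in $L^4$.

Write $\approx$ for equality up to $O(d^{-1/2})$ in $L^2$. Applying \eqref{eq:contraction} once in each of the first two relations, and twice in the third, we find
\[
 d\,(UG)_{ij}\approx S^{i00j}+S^{0i0j},\qquad
 d\,(GU)_{ij}\approx S^{0i0j},\qquad
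 d\,(U^3)_{ij}\approx\frac1d\sum_\alpha S^{i0\alpha}S^{\alpha j}\approx S^{i00j}.
\]
Hence $\|D_{ij}\|_{L^2}\le Cd^{-3/2}$ for all $i,j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barriers}(2)]
Let $r=\rank U$, so that $r\le\rank X$, and let $x=X_1/\sqrt d$. The shuffle identity gives $U+U^\top=xx^\top$. Thus $\tr U=|x|^2/2$, the eigenvalues of $U$ have nonnegative real part, and $\|(1+zU)^{-1}\|\le1$ for $z>0$. It follows that
\[
 F(z):=\tr\big[zU(1+zU)^{-1}\big]=z\tr U-z^2\tr U^2+z^3\tr\big[U^3(1+zU)^{-1}\big]
\]
satisfies $|F(z)|\le r$.

By cyclicity of the trace, $\tr[(UG-GU)(1+zU)^{-1}]=0$. Moreover $D=U(G-U^2)-GU$ has rank at most $2r$. Therefore
\[
 \big|\tr[U^3(1+zU)^{-1}]\big|=\big|\tr[D(1+zU)^{-1}]\big|\le\sqrt{2r}\,\|D\|_{\HS}.
\]
The term $\tr U^2$ cancels in $4F(z)-F(2z)$, which leaves
\[
 z|x|^2\le5r+12z^3\sqrt{2r}\,\|D\|_{\HS}.
\]
If $|x|^2\ge1/2$, then $r\ge1$, and the choice $z=20r$ gives $r^{-5}\le C\|D\|_{\HS}^2$. By \eqref{eq:transfer} we have $\E(|x|^2-1)^2=2/d$, so the event $|x|^2<1/2$ has probability at most $8/d$. With Lemma~\ref{lem:commutator} we obtain $\E[(1+r)^{-5}]\le C/d$, and Jensen's inequality concludes.
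\end{proof}

\begin{remark}
This proof uses only the shuffle identity, and it bounds the rank of the second signature level. It therefore applies also to formulae given by Lie polynomials. In particular, a family of formulae of degree $12$ cannot represent the L\'evy area matrix by a bounded number of terms $\xi\eta^\top-\eta\xi^\top$ in all dimensions.
\end{remark}

\section{Cubature with $O(\sqrt d)$ pieces}\label{sec:upper}

We call a path with law $\Q_1$ a \emph{block}. The first two subsections construct a block whose It\^o coordinates are centered on all words without time letters.

\begin{proposition}\label{prop:block}
For every $M\ge2$ there are $L$ and a positive definite $L\times L$ matrix $\Gamma$ such that, in every dimension $d$,
\[
 \E_{\Q_1}[I^w]=0\qquad\text{for all words $w$ with }|w|_{\mathcal A'}=0\text{ and }1\le|w|_{\mathcal A''}\le M .
\]
\end{proposition}

The expectation $\E_{\Q_1}[I^w]$ is unchanged if the noise letters are permuted, or if coordinates that do not occur in $w$ are deleted. It therefore suffices to prove the proposition for $d=M$. Until it is proved, we fix $d=M$ and work in the tensor algebra on the noise letters, truncated at level $M$.

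\subsection{Signed covariances}

Let $E$ be a complex symmetric $P\times P$ matrix. We write $\E_E$ for expectation with respect to random vectors $\zeta_1,\dots,\zeta_P\in\C^d$ whose entries are complex linear combinations of centered real Gaussian variables, and which satisfy
\[
 \E[\zeta^i_a\zeta^j_b]=\delta_{ij}E_{ab}
\]
without complex conjugation. Such vectors exist because $E=RR^\top$ for some complex matrix $R$. By Wick's formula, the expectation of a polynomial in the $\zeta_a$ is a polynomial in $E$ that does not depend on the choice of the vectors. Define
\[
 \Phi(E):=\E_E\big[\exp(\zeta_1)\cdots\exp(\zeta_P)\big],\qquad
 F_P(E):=\E_E\Big[\exp\Big(\zeta_1-\frac{\Omega}{2P}\Big)\cdots\exp\Big(\zeta_P-\frac{\Omega}{2P}\Big)\Big].
\]
Both are real if $E$ is real.

The signature of a block is $\prod_a\exp(e_0/L+\zeta_a)$. Applying $\Theta$ and setting $e_0=0$, we see that Proposition~\ref{prop:block} asks for a positive definite $\Gamma$ with
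\begin{equation}\label{eq:goal}
 F_L(\Gamma)=1 .
\end{equation}
The next lemma relates this equation to the equation $\Phi(E)=1$, in which $E$ may be indefinite. Let $E^{(N)}$ be the $PN\times PN$ matrix obtained by replacing each entry $E_{ab}$ with an $N\times N$ block whose entries all equal $E_{ab}/N^2$.

\begin{lemma}\label{lem:limits}
As $N\to\infty$, locally uniformly in the real symmetric $P\times P$ matrix $E$,
\[
 F_{PN}\Big(E^{(N)}+\frac{\mathrm{Id}}{PN}\Big)\longrightarrow\Phi(E),
 \qquad
 \Phi\Big(E^{(N)}-\frac{\mathrm{Id}}{PN}\Big)\longrightarrow F_P(E).
\]
If $E+\mathrm{Id}/P$ is positive definite, then so is $E^{(N)}+\mathrm{Id}/(PN)$.
\end{lemma}

\begin{proof}
The covariance $E^{(N)}+\sigma^2\,\mathrm{Id}/(PN)$ is realized by the vectors $\zeta_a/N+\sigma g_{ak}/\sqrt{PN}$, where $a\le P$, $k\le N$, and the $g_{ak}$ are independent standard Gaussian vectors, independent of the $\zeta_a$. For $\beta\in\{0,1\}$, averaging over one such vector $g$ gives
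\[
 \E_g\exp\Big(\frac\zeta N+\frac{\sigma g}{\sqrt{PN}}-\frac{\beta\,\Omega}{2PN}\Big)
 =1+\frac1N\Big(\zeta+\frac{\sigma^2-\beta}{2P}\,\Omega\Big)+O(N^{-2}).
\]
The remainder is a polynomial in $\zeta$ of degree at most $M$ with coefficients $O(N^{-2})$. The $N$-th power of this expression therefore converges, coefficientwise as a polynomial in $\zeta$, to $\exp(\zeta+(\sigma^2-\beta)\Omega/(2P))$. Take the ordered product over $a$ and apply $\E_E$. The choice $\sigma^2=\beta=1$ gives the first limit, and $\sigma^2=-1$, $\beta=0$ gives the second.

The last assertion holds because the nonzero eigenvalues of $E^{(N)}$ are those of $E$ divided by $N$.
\end{proof}

\subsection{Construction of the block}

By the Poincar\'e--Birkhoff--Witt theorem, symmetrization is a graded linear isomorphism from the symmetric algebra of the free Lie algebra onto the tensor algebra \cite[Chapter~3]{Reutenauer}. It transports the product of the symmetric algebra to a graded commutative product $\odot$. For Lie elements $\ell,\ell'$ this product satisfies $\exp(\ell)\odot\exp(\ell')=\exp(\ell+\ell')$.

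Let $\kappa$ be the logarithm with respect to $\odot$, defined on truncated tensors with constant term $1$. It is a polynomial map, commutes with dilations, and vanishes only at $1$. For independent random Lie elements with finite moments,
\begin{equation}\label{eq:additive}
 \kappa\big(\E\exp(\ell+\ell')\big)=\kappa(\E\exp\ell)+\kappa(\E\exp\ell').
\end{equation}
In other words, $\kappa(\E\exp\ell)$ lists the classical cumulants of $\ell$.

Let $\mathcal V$ be the real linear span of the elements $\kappa(\Phi(E))$, where $E$ ranges over real symmetric matrices of all sizes. This space is invariant under dilations and has finite dimension $\nu\ge1$.

\begin{lemma}\label{lem:regular}
There are $P$ and an affine map $\theta\mapsto E_\theta$ from $\R^\nu$ to the real symmetric $P\times P$ matrices such that $f(\theta):=\kappa(\Phi(E_\theta))\in\mathcal V$ vanishes at $\mathbf 1=(1,\dots,1)$ and has an invertible derivative there.
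\end{lemma}

\begin{proof}
A \emph{model} is a triple $(W,b,\ell)$. Here $W$ is a finite-dimensional real or complex vector space, $b$ is a symmetric bilinear form on $W$, and $\ell$ is a Lie polynomial over $W$ of degree at most $M$. Let $\xi:W\to\C^d$ be a centered Gaussian linear map with $\E[\xi^i(u)\xi^j(v)]=\delta_{ij}b(u,v)$, extended multiplicatively to tensors. Put
\[
 \kappa(W,b,\ell):=\kappa\big(\E\exp\xi(\ell)\big).
\]
This value does not change when a real model is complexified.

A real symmetric matrix $E$ gives a real model with value $\kappa(\Phi(E))$. Indeed, take $W=\R^P$ with the form $E$, and let $\exp\ell$ be the ordered product of the exponentials of the basis vectors. Conversely, let $W$ and $\ell$ be real. By Chow's theorem \cite[Theorem~7.28]{FV} there are $v_1,\dots,v_P\in W$ with $\exp\ell=\exp(v_1)\cdots\exp(v_P)$ up to level $M$. For every form $b$ we then have
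\begin{equation}\label{eq:chow}
 \kappa(W,b,\ell)=\kappa(\Phi(E)),\qquad E_{aa'}=b(v_a,v_{a'}).
\end{equation}
So the values of real models span $\mathcal V$. We record three properties.

\emph{Addition.} The orthogonal sum $(W\oplus W',b\oplus b',\ell+\ell')$ has value $\kappa(W,b,\ell)+\kappa(W',b',\ell')$, by \eqref{eq:additive}.

\emph{Scaling.} Only even levels occur in $\kappa(W,b,\ell)$, and replacing $b$ by $\lambda b$ multiplies level $2n$ by $\lambda^n$.

\emph{Negation.} For every real model there is a real model with the opposite value. To see this, let $W_\C$ be the complexification of $W$, and form the orthogonal sum
\[
 (W',b',\ell'):=\bigoplus_{\lambda^M=1,\ \lambda\ne1}(W_\C,\lambda b,\ell).
\]
For $1\le n\le M/2$, the sum of $\lambda^n$ over these roots of unity is $-1$. The new model therefore has value $-\kappa(W,b,\ell)$. The antilinear involution $(u_\lambda)_\lambda\mapsto(\overline{u_{\bar\lambda}})_\lambda$ of $W'$ conjugates $b'$ and fixes $\ell'$. Hence $(W',b',\ell')$ is the complexification of a real model on the fixed space of this involution.

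Now choose real models $(W_a,b_a,\ell_a)$, $1\le a\le\nu$, whose values $\kappa_a$ form a basis of $\mathcal V$. Choose a further real model with value $-\sum_a\kappa_a$. Take the orthogonal sum of all of them, with $b_a$ replaced by $\theta_ab_a$. Its Lie polynomial does not depend on $\theta$, so \eqref{eq:chow} yields an affine family $E_\theta$ with $f(\mathbf 1)=0$.

The derivative of $f$ at $\mathbf 1$ is $h\mapsto\mathsf N\sum_ah_a\kappa_a$, where $\mathsf N$ multiplies level $2n$ by $n$. This map is injective and takes values in $\mathcal V$, so it is invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Multiplying the family $E_\theta$ by a small positive constant composes $f$ with a dilation, which preserves the conclusion of Lemma~\ref{lem:regular}. We may therefore assume that $E_\theta+\mathrm{Id}/P$ is positive definite for $|\theta-\mathbf 1|\le1$. Set
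\[
 \Gamma_{\theta,N}:=E_\theta^{(N)}+\frac{\mathrm{Id}}{PN},\qquad f_N(\theta):=\kappa\big(F_{PN}(\Gamma_{\theta,N})\big).
\]
The second limit in Lemma~\ref{lem:limits}, applied to the matrix $\Gamma_{\theta,N}$, shows that $f_N(\theta)\in\mathcal V$. The first limit shows that $f_N\to f$ uniformly on $\{|\theta-\mathbf 1|\le1\}$.

Choose $\varepsilon\in(0,1)$ so small that $\theta\mapsto\theta-f'(\mathbf 1)^{-1}f(\theta)$ maps the closed ball of radius $\varepsilon$ around $\mathbf 1$ into the concentric ball of radius $\varepsilon/2$. For large $N$, the continuous map $\theta\mapsto\theta-f'(\mathbf 1)^{-1}f_N(\theta)$ then sends the first ball into itself. By Brouwer's theorem, $f_N$ has a zero $\theta$ in this ball. The matrix $\Gamma=\Gamma_{\theta,N}$ is positive definite and solves \eqref{eq:goal} with $L=PN$.
\end{proof}

\subsection{Concatenation and change of measure}

We return to arbitrary $d$ and to the full alphabet, truncated at $\|w\|\le M$. Let $\Q_N$ be built from the block of Proposition~\ref{prop:block}.

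\begin{proposition}\label{prop:lowdegree}
For $N\ge\sqrt d$ and every $p\in\mathcal P_M$,
\[
 \big|\E_{\Q_N}[p]-\E[p(B)]\big|\le C\,\frac{\sqrt d}{N}\,\E[p(B)^2]^{1/2}.
\]
\end{proposition}

\begin{proof}
Write $\E_{\Q_1}[\Theta\,\Sig{Y}_{0,1}]=\exp(e_0+\Xi)$. Setting any collection of letters equal to zero is an algebra morphism, so it commutes with the logarithm. This has three consequences.
\begin{itemize}
\item Setting all noise letters to zero shows that every word of $\Xi$ contains a noise letter.
\item Setting $e_0=0$ shows, by Proposition~\ref{prop:block}, that every word of $\Xi$ contains a time letter.
\item Deleting the unused noise letters and permuting the others shows that the coefficients of $\Xi$ are bounded independently of $d$.
\end{itemize}
Moreover, the law is invariant under a change of sign of any coordinate. So only words in which every noise letter occurs an even number of times have a nonzero coefficient.

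Under $\Q_N$, the path is a concatenation of $N$ independent rescaled blocks. Chen's identity gives
\[
 \E_{\Q_N}[\Theta\,\Sig{Y}_{0,1}]=\big(\delta_{N^{-1/2}}\exp(e_0+\Xi)\big)^N=\exp\big(e_0+N\delta_{N^{-1/2}}\Xi\big).
\]
In $N\delta_{N^{-1/2}}\Xi$, a word of mixed degree $(r,2n)$ has coefficient $O(N^{1-r-n})$. This is $O(N^{-n})$ because $r\ge1$. The latter bound is multiplicative under concatenation of words, and hence
\begin{equation}\label{eq:coefficients}
 \big|\E_{\Q_N}[I^w]\big|\le CN^{-n}\qquad\text{if }|w|_{\mathcal A''}=2n .
\end{equation}
The expectation vanishes unless each noise letter occurs an even number of times. Such a word has at most $n$ distinct noise letters, so there are at most $Cd^n$ of them. Therefore
\[
 \sum_{w\in\mathcal W^*_M}\E_{\Q_N}[I^w]^2\le C\sum_{1\le n\le M/2}\frac{d^n}{N^{2n}}\le C\,\frac d{N^2}.
\]
Lemma~\ref{lem:basis} and the Cauchy--Schwarz inequality finish the proof.
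\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Take $M=2m$ and write $\Q=\Q_N$. For $p\in\mathcal P_m$, Proposition~\ref{prop:lowdegree} applied to $p^2$ and hypercontractivity under Wiener measure give
\[
 \big|\E_\Q[p^2]-\E[p(B)^2]\big|\le C\,\frac{\sqrt d}N\,\E[p(B)^2].
\]
If $N/\sqrt d$ exceeds a constant depending on $m$, it follows that $\E[p(B)^2]\le2\,\E_\Q[p^2]$. Hypercontractivity under $\Q$ gives $\E_\Q[p^2]^{1/2}\le C\,\E_\Q|p|$. We now apply Proposition~\ref{prop:lowdegree} to $p$ itself. For a sufficiently large $C_m$ and all $N\ge C_m\sqrt d$, the functional $\Lambda(p):=\E[p(B)]-\E_\Q[p]$ satisfies
\begin{equation}\label{eq:L1}
 |\Lambda(p)|\le\frac\eta2\,\E_\Q|p|\quad\text{for all }p\in\mathcal P_m,\qquad\text{where }\eta:=\frac{C_m\sqrt d}N\le1 .
\end{equation}
In particular, $\Lambda$ is well defined on the image of $\mathcal P_m$ in $L^1(\Q)$. On this finite-dimensional space, consider
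\[
 \mathcal J(p):=\eta\,\E_\Q[\log\cosh p]-\Lambda(p).
\]
The function $\mathcal J$ is strictly convex. It is also coercive, since \eqref{eq:L1} gives $\mathcal J(p)\ge\frac\eta2\E_\Q|p|-\eta\log2$. Its unique minimizer $p_*$ satisfies $\eta\,\E_\Q[p\tanh p_*]=\Lambda(p)$, that is,
\[
 \E_\Q\big[(1+\eta\tanh p_*)\,p\big]=\E[p(B)]\qquad\text{for all }p\in\mathcal P_m .
\]
The density $1+\eta\tanh p_*$ is positive, and the case $p=1$ shows that it integrates to one. So it defines a cubature law of degree $m$.

Both $\Q$ and Wiener measure are invariant under $O(d)$. By uniqueness, $p_*$ is invariant as an element of $L^1(\Q)$, and averaging over $O(d)$ gives an invariant representative in $\mathcal P_m$.
\end{proof}

The invariant elements of $\mathcal P_m$ are spanned by complete contractions of the noise letters, such as $\sum_{j,k}S^{jk0jk}$. Their number depends only on $m$, which bounds the size of the convex problem for $p_*$.

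\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are contained in Proposition~\ref{prop:pieces}. For the upper bound, take $N=\lceil C_m\sqrt d\,\rceil$ in Theorem~\ref{thm:construction}. We use Tchakaloff's theorem in the following form \cite{BT}: the integrals of $n$ integrable functions, the constant function included, under a probability measure are reproduced by a convex combination of at most $n$ point masses, which can be chosen in any given set of full measure. Applied to the $S^w$ with $\|w\|\le m$, it yields a cubature formula whose paths have $A_t=t$ and at most $LN$ linear pieces.
\end{proof}

\begin{remark}
The block is what gains the square root. For ordinary interpolation of Brownian motion, that is $L=1$ and $\Gamma=1$, the series $\Xi$ contains words of mixed degree $(0,2n)$ with $n\ge2$. The bound \eqref{eq:coefficients} is then replaced by $CN^{-n/2}$, and the same proof gives cubature laws with $O(d)$ pieces.
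\end{remark}

\section{Weak approximation of stochastic differential equations}\label{sec:weak}

A finitely supported probability law on piecewise linear paths defines a \emph{flow scheme} for the equation $\dd Z=V_0(Z)\dd t+\sum_iV_i(Z)\circ\dd B^i$. In each step of length $h$ one draws an independent path, with pieces $(\tau_a,v_a)$, and composes the flows
\[
 \exp\Big(h\tau_aV_0+\sqrt h\sum_iv^i_aV_i\Big).
\]
The scheme is \emph{forward} if all $\tau_a\ge0$. We say that it has \emph{error $o(h^\gamma)$ on linear problems} if its weak error at time $1$ is $o(h^\gamma)$ for all linear vector fields and linear test functions, in any state dimension.

\begin{corollary}\label{cor:weak}
\begin{enumerate}
\item For every integer $\gamma\ge1$ there is a forward flow scheme with at most $C_\gamma\sqrt d$ flows per step that has weak order $\gamma$ for all vector fields and test functions in $C_b^\infty$.
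\item A forward flow scheme with error $o(h^2)$ on linear problems uses at least $c\,d^{1/4}$ flows per step on average. With error $o(h^4)$, it uses at least $\sqrt d/18$.
\item Any flow scheme with error $o(h^5)$ on linear problems uses at least $c\,d^{1/5}-1$ flows per step on average.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), combine Theorem~\ref{thm:main} with the estimate of Lyons and Victoir \cite{LV}: for such data, a formula of degree $2\gamma+1$ has error $O(h^{\gamma+1})$ per step and $O(h^\gamma)$ at time $1$. The constant in this estimate may depend on $d$.

For (2) and (3), note that the truncated signature of $(t,B)$ solves a linear equation. Let $\exp(e_0+\frac12\Omega+\Xi)$ be the expected signature of the law defining the scheme. After $n=1/h$ steps, the expected output of the scheme is
\[
 \exp\big(e_0+\tfrac12\Omega+n\,\delta_{n^{-1/2}}\Xi\big).
\]
If $k$ is the lowest degree in which $\Xi$ is nonzero, the error in that degree is a fixed nonzero multiple of $h^{k/2-1}$. An error $o(h^\gamma)$ therefore forces the law to be a cubature formula of degree $2\gamma+2$. The claims follow from Proposition~\ref{prop:pieces} and Theorem~\ref{thm:barriers}(2).
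\end{proof}

Three questions remain open. The first is the exact growth of $K(d,m)$ for $6\le m\le9$; for $m=8,9$, Theorem~\ref{thm:barriers}(1) improves the lower bound to $c\,d^{1/3}$. The second is whether backward steps can lower the exponent $1/2$. The third is the corresponding problem for fractional Brownian motion, where the concatenation argument of Proposition~\ref{prop:lowdegree} is not available.

\appendix

\section{Two pieces at degree five}

For completeness we verify the bound $K(d,5)\le2$ of \cite{NN}. Take a block with $L=2$, $\Gamma_{11}=\Gamma_{22}=3/4$ and $\Gamma_{12}=-1/4$. Its signature is $\exp(e_0/2+\zeta_1)\exp(e_0/2+\zeta_2)$. Words of odd degree have expectation zero, and words in the letter $0$ alone are exact. Expanding the product gives
\[
 \E[S^{ij}]=\tfrac12\delta_{ij},\qquad \E[S^{ij0}]=\E[S^{0ij}]=\tfrac14\delta_{ij},\qquad \E[S^{i0j}]=0,
\]
and, by Wick's formula,
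\[
 \E[S^{ijkl}]=\tfrac{3-4+9}{64}\,\delta_{ij}\delta_{kl}+\tfrac{3-4+1}{64}\,(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})=\tfrac18\,\delta_{ij}\delta_{kl}.
\]
These are the coefficients of \eqref{eq:fawcett}, and Tchakaloff's theorem makes the support finite.

\end{document}
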